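\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ba}{\mathsf{bar}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ji}{\ensuremath{\mathsf{ji}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\gJ}{\mathscr{J}}
\newcommand{\gL}{\mathscr{L}}
\newcommand{\gR}{\mathscr{R}}
\newcommand{\gH}{\mathscr{H}}
\newcommand{\ov}{\overline}
\newcommand{\case}[1]{\smallskip\noindent\textsc{Case~#1.}}

\begin{document}

\title[Join irreducible semigroups of order up to five]{A structural classification of join irreducible semigroups of order up to five}
\author{Claude}
\date{Autonomous unpublished manuscript}

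\begin{abstract}
Lee, Rhodes, and Steinberg proved that semigroups of order up to five generate precisely 30 join irreducible pseudovarieties.
Their proof establishes 36 sufficient conditions, mostly by means of identity bases, and tests them by computer against 1308 semigroups.
We give a short, self-contained proof that needs no computer, no census of semigroups, and no identity basis.
Up to duality, a generator of least order is a group, a transformation semigroup containing all constant maps, or a semigroup with zero.
In the last two cases, the value of a word is governed by a few marked letters and the segments next to them, and this observation supplies the required join decompositions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Eilenberg's correspondence~\cite{Eil76} turns questions on varieties of regular languages into questions on the lattice of pseudovarieties of finite semigroups.
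The spectral theory of this lattice, developed by Rhodes and Steinberg \cite[Chapter~7]{RS09}, rests on its irreducible elements.
A nontrivial pseudovariety is \textit{join irreducible}~(\ji) if it lies in a join of pseudovarieties only when it lies in one of them.
Write $\pv S$ for the pseudovariety generated by a finite semigroup~$S$, and $S\prec T$ if $S$ is a quotient of a subsemigroup of~$T$.
A nontrivial semigroup~$S$ is called \ji\ if $\pv S$ is \ji; equivalently,
\[
S\prec T_1\times\cdots\times T_k\quad\Longrightarrow\quad S\in\pv{T_i}\ \text{ for some } i.
\]

Lee, Rhodes, and Steinberg \cite[Theorem~7.1]{LRS19} determined the \ji\ pseudovarieties generated by a semigroup of order up to five.
There are~30, and generators are displayed in Table~\ref{Tab: list}; the notation is explained in Sections~\ref{sec: bar} and~\ref{sec: small}.
Their proof sets up 23 conditions under which a semigroup generates one of these pseudovarieties and 13 conditions under which it is not \ji.
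Most of the conditions depend on identity bases for small semigroups and their direct products, some proved there and others taken from earlier papers.
A computer then confirms that each of the 1308 nontrivial semigroups in question, counted up to isomorphism and anti-isomorphism, meets a condition or its dual.
Later work, which again relies on sufficient conditions, treats $\gJ$-trivial semigroups of order six~\cite{LRS22} and arbitrary semigroups of order six~\cite{LR26}.
We know of no other proof of the classification for order up to five.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llc}\hline
Type & Generators & Number\\ \hline
Groups & $\Z_2$, $\Z_3$, $\Z_4$, $\Z_5$ & 4\\
Augmented & $R_2$, $R_2^I$, $\Z_2^\ba$, $N_2^\ba$, $(N_2^\ba)^I$, $L_2^\ba$, $\ell_3^\ba$ & 7\\
Their duals & the opposites of these seven semigroups & 7\\
Nilpotent & $N_2$, $N_3$, $N_4$, $N_5$ & 4\\
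Others with zero & $N_1^I$, $N_2^I$, $N_3^I$, $N_4^I$, $A_0$, $A_0^I$, $A_2$, $B_2$ & 8\\ \hline
\end{tabular}
\medskip
\caption{Generators of the 30 pseudovarieties}\label{Tab: list}
\end{table}

The purpose of this paper is to prove the classification by hand, assuming only the basic theory of Green's relations and the Rees theorem.
The rows of Table~\ref{Tab: list} are the cases of the proof.
The main point is that a join containing a given semigroup can be found without knowing the identities of that join: it suffices to compute the value of a word from data visible in the joinands.
One elementary lemma on such data (Lemma~\ref{L: read}) takes the place of all the identity bases.
Two by-products of the original method are not recovered, namely those bases and the number of small semigroups that are~\ji.

\subsection{Sources}
Several ingredients are known, and are reproved here so that the argument is complete.
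The passage to a subdirectly indecomposable generator is suggested in \cite[Subsection~1.6]{LRS19}, and the study of such a semigroup through its action on a minimal ideal is classical \cite[Section~4.7]{RS09}.
Section~\ref{sec: bar} and Proposition~\ref{P: operators}(ii) condense \cite[Section~2 and Subsection~4.3]{LRS19}; the argument for Lemma~\ref{L: bar} goes back to D.~Allen \cite[Proposition~I.9.8]{Eil76}.
Proposition~\ref{P: operators}(i) is \cite[Exercise~10.10.1]{Alm94}.
The results of Section~\ref{sec: ji} are all known, and are attributed there.
The use of groups to separate short words in a nilpotent semigroup is familiar from Almeida's work on joins~\cite{Alm88}.
The join that ends the proof of Proposition~\ref{P: augmented} is the one found in \cite[Subsection~6.9]{LRS19}.
What is new is the structural argument of Sections~\ref{sec: mog} and~\ref{sec: proof}, which replaces the sufficient conditions and the computation.

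\subsection{Organization}
Section~\ref{sec: bar} treats transformation semigroups that contain the constant maps, and Section~\ref{sec: small} names the small semigroups involved.
General tools are collected in Section~\ref{sec: general}.
Section~\ref{sec: ji} shows that the semigroups in Table~\ref{Tab: list} generate 30 distinct \ji\ pseudovarieties.
Section~\ref{sec: mog} analyzes generators of least order, and Section~\ref{sec: proof} assembles the classification.

\section{Augmented semigroups}\label{sec: bar}

Apart from free semigroups, all semigroups are finite, and maps act on the right.
We write $S^\op$ for the opposite of~$S$, and $S^I$ for $S$ with a new identity element~$I$ adjoined.
The idempotent power of $s$ is~$s^\omega$, and $s$ is a \textit{group element} if $s^{\omega+1}=s$.
A semigroup consisting of group elements is \textit{completely regular}.
An element $s$ is a \textit{factor} of~$t$ if $t\in S^IsS^I$.
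The following standard fact on Green's relations will be used freely; see \cite[Appendix~A]{RS09}.
If $s$ and $t$ lie in a $\gJ$-class~$J$, then $st\in J$ if and only if $\gL_s\cap\gR_t$ contains an idempotent, and in that case $st\in\gR_s\cap\gL_t$.

A semigroup of maps on a set~$X$ is \textit{augmented} if it contains the constant map $\ov x$ with value~$x$ for every $x\in X$.
The constant maps are right zeros and form the minimal ideal.
A direct product of augmented semigroups is augmented, through its action on the product of the underlying sets.

For a semigroup~$T$, put $T^\bullet=T$ if $T$ has a left identity, and $T^\bullet=T^I$ otherwise.
Fix a left identity $1\in T^\bullet$.
Then $T$ acts faithfully on $T^\bullet$ by right multiplication, and the \textit{augmentation} $T^\ba$ consists of $T$ together with all constant maps on~$T^\bullet$.
(Allowing a left identity makes $\ell_3^\ba$ the five-element semigroup so denoted in~\cite{LRS19}.)
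Constant maps are idempotent, so $T^\ba$ is completely regular if $T$ is, and is a band if $T$ is.

\begin{lemma}\label{L: bar}
If $P$ is augmented and $T\in\pv P$, then $T^\ba\in\pv P$.
\end{lemma}

\begin{proof}
After replacing $P$ by a power, there is a surjective homomorphism $\varphi\colon V\to T$ with $V\le P$.
If $P$ acts on~$Y$, replace $P$ again by $P^{|Y|}$ and $V$ by its diagonal copy, and let $y$ be a tuple listing all points of~$Y$.
A map in $V\cup\{\mathrm{id}\}$ is now determined by its value at~$y$.

Put $Z=\{y\}\cup yV$, and define $\theta\colon Z\to T^\bullet$ by $y\theta=1$ and $(yv)\theta=v\varphi$.
This is consistent: if $yv=y$, then $v=\mathrm{id}$, so $v\varphi$ is an identity element of~$T$ and equals~$1$.
The map $\theta$ is surjective, and $(zv)\theta=(z\theta)(v\varphi)$ for $z\in Z$ and $v\in V$.
Hence every element of the subsemigroup $V\cup\{\ov z\mid z\in Z\}$ of~$P$ induces a map on~$T^\bullet$, and the induced maps are exactly the elements of~$T^\ba$.
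\end{proof}

Any semigroup~$T$ acts by right multiplication on the set of $\gL$-classes of its minimal ideal.
Let $\mathsf{RLM}(T)$ be the resulting semigroup of maps.
It is a quotient of~$T$, and it is augmented because an element $k$ of the minimal ideal acts as the constant map with value~$\gL_k$.

\begin{lemma}\label{L: RLM}
If $S$ is augmented and $S\prec T_1\times\cdots\times T_n$, then there are augmented semigroups $P_i\prec T_i$ such that $S\prec P_1\times\cdots\times P_n$.
\end{lemma}

\begin{proof}
Let $\varphi\colon V\to S$ be surjective, where $V\le T_1\times\cdots\times T_n$.
We may assume that $V$ projects onto each~$T_i$.
The minimal ideal~$K$ of~$V$ then maps onto the minimal ideals of $S$ and of each~$T_i$.
Put $P_i=\mathsf{RLM}(T_i)$, and suppose that $u,v\in V$ have the same image in every~$P_i$.
For $k\in K$, the elements $ku$ and $kv$ are $\gL$-related in each coordinate, so $ku=ku(kv)^\omega$.
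Since $(kv)\varphi$ is a constant map, it follows that $(ku)\varphi=(kv)\varphi$.
As $k\varphi$ ranges over all constant maps, $u\varphi=v\varphi$.
Thus $\varphi$ factors through the image of $V$ in $P_1\times\cdots\times P_n$.
\end{proof}

\section{Some small semigroups}\label{sec: small}

Let $\Z_n$ be the cyclic group of order~$n$, and let $L_2$ and $R_2$ be the left zero and right zero semigroups of order two.
Further, let
\begin{align*}
N_n&=\langle a\mid a^n=0\rangle=\{0,a,\dots,a^{n-1}\},\\
\ell_3&=\langle a,e\mid e^2=e,\ ea=a,\ ae=0\rangle=\{0,a,e\},\\
A_0&=\langle e,f\mid e^2=e,\ f^2=f,\ fe=0\rangle=\{0,e,f,ef\},\\
A_2&=\langle a,e\mid a^2=0,\ aea=a,\ e^2=eae=e\rangle=\{0,a,e,ae,ea\},\\
B_2&=\langle a,b\mid a^2=b^2=0,\ aba=a,\ bab=b\rangle=\{0,a,b,ab,ba\}.
\end{align*}
The last three semigroups are isomorphic to their opposites.
Both $A_2$ and $B_2$ are Rees matrix semigroups with zero over the trivial group; their $2\times2$ sandwich matrices have one and two zero entries, respectively.

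The semigroups of order two are $\Z_2$, $N_2$, $L_2$, $R_2$, and the semilattice $Sl_2\cong N_1^I$.
The augmentations $\Z_2^\ba$ and $N_2^\ba=\{a,\ov0,\ov a,\ov I\}$ have order four, while $L_2^\ba$ and $\ell_3^\ba$ have order five.
Directly from the definition,
\[
R_2^\ba\cong R_2,\qquad Sl_2^\ba\cong R_2^I,\qquad (N_2^I)^\ba\cong(N_2^\ba)^I.
\]
Thus every semigroup in Table~\ref{Tab: list} has order at most five.
Any product of two elements of $N_2^\ba$ is constant, and $a$ is a left zero divisor with $a\ell_3=\{0\}$ in~$\ell_3$.
Consequently,
\begin{equation}\label{E: ids}
N_2^\ba\models xyz\approx yz,\qquad (N_2^\ba)^I\models xyx^2\approx yx^2,\qquad \ell_3\models x^2y\approx xy.
\end{equation}

\section{General tools}\label{sec: general}

\subsection{Minimal order generators}

A semigroup $S$ is a \textit{minimal order generator} if no smaller semigroup generates~$\pv S$.

\begin{lemma}\label{L: sdi}
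Let $S$ be a minimal order generator that is \ji.
If the intersection of some congruences on $S$ is the equality relation, then so is one of them.
In particular,
\begin{enumerate}[\rm(i)]
\item a congruence that is trivial on an ideal with at least two elements is trivial;
\item if $S$ has a zero, then any two nonzero ideals share a nonzero element.
\end{enumerate}
\end{lemma}

\begin{proof}
The semigroup $S$ embeds in the product of the corresponding quotients, so one of these generates $\pv S$ and cannot be smaller than~$S$.
For (i) and~(ii), apply this with Rees congruences.
\end{proof}

\subsection{Two operators}

\begin{proposition}\label{P: operators}
Let $S$ be any \ji\ semigroup.
\begin{enumerate}[\rm(i)]
\item If $S$ is not a monoid, then $S^I$ is \ji, and $S^I\in\pv T$ if and only if $S\in\pv{eTe}$ for some idempotent $e\in T$.
\item The semigroup $S^\ba$ is \ji.
\end{enumerate}
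\end{proposition}

\begin{proof}
(i) If $M$ is a monoid and $S\in\pv M$, then $S^I\in\pv M$.
Indeed, a subsemigroup of $M^n$ that maps onto $S$ does not contain the identity of~$M^n$, which can therefore be adjoined.
Now suppose that $S^I\prec T_1\times\cdots\times T_k$.
Lifting $I$ to an idempotent $(e_1,\dots,e_k)$ gives $S^I\prec\prod_i e_iT_ie_i$.
So $S$, and hence~$S^I$, belongs to some $\pv{e_iT_ie_i}$.
Both assertions follow.

(ii) Suppose that $S^\ba\prec T_1\times\cdots\times T_k$, and take $P_i$ from Lemma~\ref{L: RLM}.
Since $S\le S^\ba$, some $\pv{P_i}$ contains~$S$.
Then $S^\ba\in\pv{P_i}\subseteq\pv{T_i}$ by Lemma~\ref{L: bar}.
\end{proof}

\subsection{Reading words}

Let $\A$ be a finite alphabet.
A pseudovariety $\mathbf V$ \textit{reads} a function on $\A^+$ if the function factors through a homomorphism from $\A^+$ to a member of~$\mathbf V$.
Anything determined by finitely many functions, read respectively by $\mathbf V_1,\dots,\mathbf V_k$, is read by $\mathbf V_1\vee\cdots\vee\mathbf V_k$.
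If $\A$ is a generating set of a semigroup~$S$ and $\mathbf V$ reads the value of a word in~$S$, then $S\in\mathbf V$.

For $\B\subseteq\A$, the \textit{$\B$-tail} of a word is its longest suffix, possibly empty, that contains no letter of~$\B$.

\begin{lemma}\label{L: read}
The following statements, and their duals, hold for words $w\in\A^+$.
\begin{enumerate}[\rm(i)]
\item If a letter occurs $r$ times in~$w$, then $\pv{N_n^I}$ reads $\min(r,n)$ and $\pv{\Z_n}$ reads $r$ modulo~$n$.
\item $\pv{R_2}$ reads the last letter of~$w$, and $\pv{R_2^I}$ reads whether $w$ has a letter from~$\B$ and which such letter comes last.
\item $\pv{N_2^\ba}$ reads the suffix of $w$ of length $\min(2,|w|)$.
\item For any homomorphism $\psi\colon(\A\setminus\B)^+\to T$, the join $\pv{R_2}\vee\pv{T^\ba}$ reads the image in $T^I$ of the $\B$-tail of~$w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Send the letter to the generator, and all other letters to the identity.

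(ii) For each $b\in\B$, send $b$ to one element of~$R_2$, the rest of $\B$ to the other, and $\A\setminus\B$ to~$I$.
When $\B=\A$, the element $I$ is not needed.

(iii) Since $R_2\le N_2^\ba$, the last letter $y$ is read.
If $y\mapsto a$ and all other letters go to~$\ov0$, then $w\mapsto a$ precisely when $w=y$.
If instead one letter $x\ne y$ goes to~$\ov I$, then $w\mapsto\ov a$ precisely when $w$ ends in~$xy$.
The only remaining possibility is that $w$ ends in~$yy$.

(iv) The last letter tells whether the $\B$-tail $q$ is empty.
Extend $\psi$ to a homomorphism $\A^+\to T^\ba$ by sending $\B$ to~$\ov1$.
If $q$ is nonempty, then the image of $w$ maps $1$ to~$q\psi$.
\end{proof}

\section{Join irreducible pseudovarieties}\label{sec: ji}

An equation between terms built from multiplication and $\omega$-powers is preserved by direct products, subsemigroups, and quotients.
So $S$ is \ji\ whenever it violates such an equation and belongs to $\pv T$ for every $T$ that violates it.
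The equations used below are known; see \cite[Section~10.10]{Alm94}, \cite[Section~7.3]{RS09}, and \cite[Section~5]{LRS19}.
Those for $A_0$ and $A_2$ are due to Lee \cite{Lee17,Lee07}.

\begin{proposition}\label{P: basic}
The semigroups $\Z_q$ with $q$ a prime power, $N_n$ with $n\ge2$, $Sl_2$, $L_2$, $R_2$, $A_0$, $B_2$, and $A_2$ are \ji.
\end{proposition}

\begin{proof}
If $\Z_q\prec T_1\times\cdots\times T_k$ and $s$ lifts a generator, then $q$ divides the order of the group element~$s^{\omega+1}$.
This order is the least common multiple of the orders of the coordinates, so $\Z_q$ embeds in some~$T_i$.

The case of $R_2$ is dual to that of~$L_2$.
Each remaining semigroup violates the equation displayed for it below, as is seen by substituting its generators.
Let $T$ violate that equation at $x,y\in T$, and put $e=x^\omega$.

\smallskip\noindent
$N_n$: $x^{\omega+n-1}\approx x^{n-1}$.
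Here $x$ has index at least~$n$, so $N_n$ is a Rees quotient of~$\langle x\rangle$.

\smallskip\noindent
$Sl_2$: $(x^\omega yx^\omega)^\omega\approx x^\omega$.
Here $\{e,(eye)^\omega\}\cong Sl_2$.

\smallskip\noindent
$L_2$: $x^\omega(yx^\omega)^\omega\approx(yx^\omega)^\omega$.
Put $f=(ye)^\omega$.
Then $fe=f$ and $ef\ne f$, so $\{f,ef\}\cong L_2$.

\smallskip\noindent
$A_0$: $(x^\omega y^\omega)^{\omega+1}\approx x^\omega y^\omega$.
Put $f=y^\omega$, and let $J$ be the ideal of $\langle e,f\rangle$ generated by~$fe$.
If $ef\in J$, then $ef=e(ef)f=(ef)^k$ for some $k\ge2$, whereas $ef$ is not a group element.
So $e,f,ef$ lie outside~$J$.
They are distinct because $ef$ is not idempotent, and hence $\langle e,f\rangle/J\cong A_0$.

\smallskip
For the last two semigroups, consider idempotents $p,q$ in one $\gJ$-class~$J$ with $pq\notin J$.
They are neither $\gR$- nor $\gL$-related, as otherwise $pq\in\{p,q\}$.
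In the principal factor of~$J$, keep the zero and the four $\gH$-classes in the rows and columns of $p$ and~$q$, and collapse each $\gH$-class.
The result is $A_2$ if $qp\in J$, and $B_2$ otherwise.
Applying this to the idempotents $(ae,ea)$ and $(ea,ae)$ of $A_2\times A_2$ shows that $B_2\in\pv{A_2}$.

\smallskip\noindent
$B_2$: $((xy)^\omega(yx)^\omega(xy)^\omega)^\omega\approx(xy)^\omega$.
The idempotents $p=(xy)^\omega$ and $q=(yx)^\omega$ lie in one $\gJ$-class~$J$.
If $pq,qp\in J$, then $pqp=(pq)(qp)\in\gH_p$, and the equation holds at $x,y$.
Hence $A_2\prec T$ or $B_2\prec T$, and $B_2\in\pv T$ either way.

\smallskip\noindent
$A_2$: $((x^\omega y)^\omega(yx^\omega)^\omega)^\omega\approx(x^\omega yx^\omega)^\omega$.
Put $p=(ey)^\omega$, $q=(ye)^\omega$, and $g=(eye)^\omega=pe=eq$.
Since $gp=p$ and $qg=q$, the idempotent $g$ lies in $\gR_p\cap\gL_q$.
So $p$, $q$, and $qp$ lie in the $\gJ$-class~$J$ of~$g$.
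If $pq\in J$, then $pq\in\gH_g$, and the equation holds at $x,y$.
Hence $pq\notin J$ and $A_2\prec T$.
\end{proof}

The next result is due to Lee, Rhodes, and Steinberg \cite[Subsection~4.5]{LRS19}.

\begin{proposition}\label{P: l3}
The semigroup $\ell_3^\ba$ is \ji.
\end{proposition}

\begin{proof}
Suppose that $\ell_3^\ba\prec T_1\times\cdots\times T_k$, and take $P_i$ from Lemma~\ref{L: RLM}.
Since $\ell_3$ violates $(x^\omega y)^{\omega+1}\approx x^\omega y$, so does some $P=P_i$.
Thus $P$ contains an idempotent~$e$ and a non-group element $a$ with $ea=a$.
It also contains distinct constant maps $r$ and~$s$.
Put $f=(e,r)$ and $b=(a,s)$ in $P\times P$, so that $f^2=f$ and $fb=b$.
The elements $b^nf$ and $b^{n+1}$, where $n\ge1$, form an ideal~$J$ of $\langle f,b\rangle$.
We have $b\ne b^nf$ by the second coordinate and $b\ne b^{n+1}$ by the first.
So $b\notin J$, whence $f\notin J$ and $\langle f,b\rangle/J\cong\ell_3$.
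By Lemma~\ref{L: bar}, $\ell_3^\ba\in\pv P\subseteq\pv{T_i}$.
\end{proof}

\begin{proposition}\label{P: thirty}
The semigroups in Table~\textup{\ref{Tab: list}} generate $30$ distinct \ji\ pseudovarieties.
\end{proposition}

\begin{proof}
Join irreducibility follows from Propositions~\ref{P: operators}, \ref{P: basic}, and~\ref{P: l3} and duality.
The twelve commutative semigroups are told apart by the least index and period of an identity $x^{n+m}\approx x^n$ that they satisfy and by the presence of~$Sl_2$.

For the other eighteen, we use the proof of Proposition~\ref{P: basic}.
It shows that $\pv T$ contains $\Z_2$, $L_2$, or $R_2$ only if $T$ does; contains $N_2$ precisely when $T$ has a non-group element; and contains $A_0$ precisely when a product of two idempotents of $T$ is a non-group element.
Membership of $N_2^I$, $L_2^I$, and $R_2^I$ is decided by the same tests in the monoids $eTe$, by Proposition~\ref{P: operators}(i).
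The members of $\pv T$ among these eight semigroups are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l@{\qquad}l|l}
T&\text{members}&T&\text{members}\\ \hline
R_2&R_2&(N_2^\ba)^I&R_2,\,R_2^I,\,N_2,\,N_2^I\\
R_2^I&R_2,\,R_2^I&B_2&N_2\\
\Z_2^\ba&R_2,\,R_2^I,\,\Z_2&A_0&N_2,\,A_0\\
L_2^\ba&R_2,\,R_2^I,\,L_2&A_0^I&N_2,\,N_2^I,\,A_0\\
N_2^\ba&R_2,\,N_2&A_2&N_2,\,A_0,\,L_2,\,R_2\\
\ell_3^\ba&R_2,\,R_2^I,\,N_2&&
\end{array}
\]
For the seven opposite semigroups, interchange $L$ and~$R$.
The eighteen resulting lists are distinct.
\end{proof}

\section{Small minimal order generators}\label{sec: mog}

Throughout this section, $S$ is a minimal order generator that is \ji, and $|S|\le5$.

\subsection{The augmented case}

\begin{proposition}\label{P: augmented}
If $S$ is augmented, then $\pv S$ is generated by one of $R_2$, $R_2^I$, $\Z_2^\ba$, $N_2^\ba$, $(N_2^\ba)^I$, $L_2^\ba$, and $\ell_3^\ba$.
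\end{proposition}

\begin{proof}
Let $S$ act on~$X$, let $\B$ be the set of constant maps, and let $F=S\setminus\B$.
If $F$ is empty, then $\pv S=\pv{R_2}$.
Otherwise put $T=\langle F\rangle$.
A word over~$S$ either is its own $\B$-tail, or has value $\ov xt$, where $\ov x$ is its last letter from~$\B$ and $t\in T^I$ is the value of its $\B$-tail.
By Lemma~\ref{L: read}(ii) and~(iv),
\[
S\in\pv{R_2^I}\vee\pv{T^\ba}.
\]
If $S\in\pv{R_2^I}$, then any $t\in F$ is idempotent and so fixes two points $x\ne y$.
Then $\{t,\ov x,\ov y\}\cong R_2^I$ and $\pv S=\pv{R_2^I}$.
Assume from now on that $S\notin\pv{R_2^I}$, so that $S\in\pv{T^\ba}$.
Lemma~\ref{L: bar}, applied to $S$ and to $P\times P'$, gives $\pv S=\pv{T^\ba}$ and the following.
\begin{itemize}
\item[$(*)$] If $P$ and $P'$ are augmented and $T\in\pv P\vee\pv{P'}$, then $S\in\pv P$ or $S\in\pv{P'}$.
\end{itemize}

The semigroup $T$ is nontrivial, and the augmentations of the five semigroups of order two are all listed.
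So assume that $|T|\ge3$.
Then $|X|\ge3$.
Also $|F|\ge2$, for if $F=\{t\}$, then $t^2$ is $t$ or a constant, and $T=\{t,t^2\}$.
Hence $|X|=3$ and $F=\{s,t\}$, and $F$ is not closed under multiplication.
If $s^2=t$, then $s$ has rank three, or $s$ and $s^2$ both have rank two.
Either way no power of $s$ is constant, and $F=\langle s\rangle$ is closed.
Thus $s^2\neq t$ and likewise $t^2\neq s$, so each of $s$ and $t$ is idempotent or has a constant square.

\case{1} Both $st$ and $ts$ are constant.
Consider a word over~$F$ that ends in~$s$.
If $s$ is idempotent, then its value is $ts$ or~$s$, according as $t$ occurs or not.
If $s^2$ is constant, then its value is that of its suffix of length at most two.
The same applies to words ending in~$t$.
So $T\in\pv{R_2^I}\vee\pv{N_2^\ba}$ by Lemma~\ref{L: read}, and $S\in\pv{N_2^\ba}$ by~$(*)$.
Now \eqref{E: ids} gives $\langle s\rangle\cong N_2$, because $s$ is not a right zero.
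Hence $\pv S=\pv{N_2^\ba}$ by Lemma~\ref{L: bar}.

\case{2} One of $st$ and $ts$ is not constant.
Then $F=\{e,a\}$, where $ea=a$ or $ae=a$.
It follows that $e^2$ is not constant, so $e$ is idempotent.
If $a$ were idempotent too, then $aea=a$, and $F$ would be closed.
So $a^2$ is constant.
Neither $ea$ nor $ae$ equals~$e$, since otherwise $e$ would be the constant $ea^2$ or $a^2e$.
There are three subcases.
\begin{enumerate}[{2.}1.]
\item $ea=ae=a$.
Then $T=\{e,a,a^2\}\cong N_2^I$, and $\pv S=\pv{(N_2^\ba)^I}$.

\item $ea=a$ and $ae$ is constant.
Collapsing the constants in $T$ gives~$\ell_3$, so $\ell_3^\ba\in\pv S$ by Lemma~\ref{L: bar}.
A word over $F$ with constant value equals $ae$ or~$a^2$, according to its last letter.
Hence $T\in\pv{\ell_3}\vee\pv{R_2}\subseteq\pv{\ell_3^\ba}$, and $\pv S=\pv{\ell_3^\ba}$ by~$(*)$.

\item $ae=a$ and $ea$ is constant.
Then $ea=a(ea)=a^2$.
A word over $F$ has value $e$ if $a$ does not occur, value $a$ if $a$ occurs only as the first letter, and value $a^2$ otherwise.
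Hence $T\in\pv{N_2^I}\vee\pv{L_2}$ by Lemma~\ref{L: read}, and $S$ belongs to $\pv{(N_2^\ba)^I}$ or to $\pv{L_2^\ba}$ by~$(*)$.
The first contradicts \eqref{E: ids}, since $eae^2=ea\ne a=ae^2$.
The second fails because $S$ is not a band.
So this subcase does not occur.\qedhere
\end{enumerate}
\end{proof}

\subsection{The nilpotent case}

\begin{proposition}\label{P: nilpotent}
If $S$ is nilpotent, then $\pv S=\pv{N_k}$ for some $k\in\{2,3,4,5\}$.
\end{proposition}

\begin{proof}
Let $S^k=\{0\}\ne S^{k-1}$.
The $k-1$ sets $S^i\setminus S^{i+1}$ with $1\le i<k$ are nonempty and partition $S\setminus\{0\}$, so $2\le k\le5$.

Consider words over~$S$.
Sending every letter to $a\in N_k$ reads whether a word has length at least~$k$, in which case its value is~$0$.
The shorter words are separated by a finite group: on the set of words of length less than~$k$, including the empty word, let each letter~$x$ act by a permutation extending the partial injection $w\mapsto wx$.
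So $S$ lies in the join of $\pv{N_k}$ with the pseudovariety of groups.
Since $S$ is not a group, $S\in\pv{N_k}$.

It remains to find $x\in S$ with $x^{k-1}\ne0$, for then $\langle x\rangle\cong N_k$.
This is immediate if $k=2$ or $S$ is monogenic.
Otherwise $|S\setminus S^2|\ge2$, and $k\in\{3,4\}$.

If $k=4$, then $S^2\setminus S^3$ has only one element.
Choose $xyz\ne0$.
Then $xy=yz$, so $x^2y=xyz\ne0$.
This forces $x^2=xy$, whence $x^3=x^2y\ne0$.

Let $k=3$, and suppose that all squares are zero.
The value of a word is then determined by its prefix of length at most two and, when this prefix is $xy$ with $x\ne y$, by whether any letter follows.
Send $y$ to $a\in\ell_3$ and all other letters to~$e$.
A word beginning with $xy$ goes to $a$ if no letter follows, and to $0$ otherwise.
Hence $S\in\pv{(N_2^\ba)^\op}\vee\pv{\ell_3}$ by Lemma~\ref{L: read}(iii).
By~\eqref{E: ids}, $S$ satisfies $xyz\approx xy$ or $x^2y\approx xy$.
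Both are impossible since $S^3=\{0\}\ne S^2$.
\end{proof}

\subsection{The remaining semigroups with zero}

In this subsection, $S$ has a zero and is not nilpotent.
Suppose first that the $\gJ$-class~$J$ of some idempotent is not a subsemigroup.
Then $J$ has at least two $\gR$-classes and at least two $\gL$-classes.
So $|J|=4$, and $S=J\cup\{0\}$ is $A_2$ or $B_2$ by the Rees theorem.
In Lemmas~\ref{L: Q}--\ref{L: comm monoid}, we therefore assume that the $\gJ$-class of every idempotent is a subsemigroup.

Let $Q$ be the set of nilpotent elements of~$S$, and let $U=S\setminus Q$.
The set $U$ is nonempty, because a finite semigroup of nilpotent elements is nilpotent.

\begin{lemma}\label{L: Q}
The set $Q$ is a nilpotent ideal.
If $Q=\{0\}$, then $S\cong Sl_2$.
\end{lemma}

\begin{proof}
Let $e$ be a nonzero idempotent with $\gJ$-class~$J$, and let $e=xsy$ with $x,y\in S^I$.
Then $sye\in J$, so $jsye\in J$ for all $j\in J$, and hence $Js\subseteq J$.
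It follows that the factors of $e$ form a subsemigroup, which does not contain~$0$.
Thus $U$ is exactly the set of factors of nonzero idempotents, and $Q$ is an ideal.

Suppose that $Q=\{0\}$.
By Lemma~\ref{L: sdi}(ii), any $s,t\in U$ are factors of a common nonzero element, and so of its idempotent power.
Therefore $U$ is a subsemigroup, and $S$ is a quotient of $U\times Sl_2$.
Both $U$ and $Sl_2$ embed in~$S$, so one of them generates~$\pv S$.
By minimality, $S\cong Sl_2$.
\end{proof}

In Lemmas~\ref{L: action}--\ref{L: comm monoid}, assume also that $Q\ne\{0\}$.

\begin{lemma}\label{L: action}
\begin{enumerate}[\rm(i)]
\item If $e$ is a nonzero idempotent, then $eQ\ne\{0\}$ or $Qe\ne\{0\}$.
\item Suppose that $T=U\cup\{0\}$ is a subsemigroup.
If $s,t\in T$ satisfy $sq=tq$ and $qs=qt$ for all $q\in Q$, then $s=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $eQ=Qe=\{0\}$.
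The same then holds for every idempotent having $e$ as a factor, so we may take $e$ to be $\gJ$-minimal among nonzero idempotents.
Let $J$ be its $\gJ$-class, and let $x\in S^I$.
If $xe\in Q$, then $xe=(xe)e=0$.
If $xe\in U$, then $xe\in J$ by minimality.
Likewise $ey\in J\cup\{0\}$ for $y\in S^I$, and so $xey=(xe)(ey)\in J\cup\{0\}$.
Thus $J\cup\{0\}$ is an ideal meeting $Q$ only in~$0$, contrary to Lemma~\ref{L: sdi}(ii).

(ii) Identifying all such pairs $s,t$ defines a congruence on $S$ that is trivial on~$Q$.
Apply Lemma~\ref{L: sdi}(i).
\end{proof}

\begin{lemma}\label{L: monogenic}
If $Q$ is monogenic and $Q^2\ne\{0\}$, then $S\cong Q^I$.
\end{lemma}

\begin{proof}
Let $Q=\langle a\rangle$ and $u\in U$, and write $ua=a^i$ and $au=a^j$.
Then $a^{i+1}=aua=a^{j+1}$.
Since $a^2\ne0$, we have $i=1$ if and only if $j=1$.
If $i,j\ge2$, then $u^\omega Q=Qu^\omega=\{0\}$, contrary to Lemma~\ref{L: action}(i).
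So every $u\in U$ acts as the identity on both sides of~$Q$.
Then $U$ is a subsemigroup, and $|U|=1$ by Lemma~\ref{L: action}(ii).
\end{proof}

If $Q$ is not monogenic, then $|Q\setminus Q^2|\ge2$.
Since $|Q|\le4$, whenever Lemma~\ref{L: monogenic} does not apply we have
\begin{equation}\label{E: small}
Q^2=\{0\},\qquad\text{or}\qquad |U|=1\ \text{ and }\ Q^3=\{0\}.
\end{equation}
The next two lemmas assume~\eqref{E: small}.

\begin{lemma}\label{L: A0}
If $U\cup\{0\}$ is not a subsemigroup, then $\pv S$ is $\pv{A_0}$ or $\pv{A_0^I}$.
\end{lemma}

\begin{proof}
Choose $s,t\in U$ such that $c=st$ is a nonzero element of~$Q$.
The set $U$ is closed under powers, so neither of $s,t$ is a power of the other.
In particular $|U|\ge2$, whence $Q^2=\{0\}$ and $|Q|\le3$.

\case{1} $Q=\{0,c,d\}$ has order three.
Then $U=\{s,t\}$, so $s=e$ and $t=f$ are idempotents.
Since $ef$ is nilpotent, so is~$fe$.
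From $Q^2=\{0\}$ we get $fc=(fe)(ef)=0$ and $ce=(ef)(fe)=0$, while $ec=cf=c$.
Thus $\{0,c\}$ is an ideal.
Also $fd\ne c$ and $de\ne c$, because $fc=ce=0$.
By Lemma~\ref{L: sdi}(ii), $\{0,d\}$ is not an ideal, so $ed=c$ or $df=c$.
By duality, assume that $ed=c$.
Then
\[
e(fd)=cd=0,\qquad e(de)=ce=0,\qquad e(df)=cf=c.
\]
Hence $fd=de=0$ and $df\in\{c,d\}$.
So identifying $c$ with $d$ defines a congruence.
It is trivial on the ideal $\{0,c\}$, contrary to Lemma~\ref{L: sdi}(i).

\case{2} $Q=\{0,c\}$.
Put
\[
\Lambda=\{u\in S\mid uc=c\}\quad\text{and}\quad\Gamma=\{u\in S\mid cu=c\}.
\]
A product lies in $\Lambda$ if and only if each of its terms does, and the same is true of~$\Gamma$.
By Lemma~\ref{L: action}(i), $U=\Lambda\cup\Gamma$.

We claim that $vu=0$ whenever $u\in\Lambda\setminus\Gamma$ and $v\in\Gamma\setminus\Lambda$.
Certainly $vu\in Q$.
One of $u,v$ is idempotent, since otherwise $u,u^2,v,v^2$ would be four distinct elements of~$U$.
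So $vu=c$ would imply $cu=c$ or $vc=c$, both of which are false.
This proves the claim.

The elements $s,t$ do not both lie in~$\Lambda$, nor both in~$\Gamma$.
By the claim, $s\in\Lambda\setminus\Gamma$ and $t\in\Gamma\setminus\Lambda$.
So $e=s^\omega$ and $f=t^\omega$ satisfy $ef=c$ and $fe=0$, and $\{0,c,e,f\}\cong A_0$.
We are done unless $S$ has a fifth element $u$, which lies in~$U$.

If $u\in\Lambda\cap\Gamma$, then $ue,eu\in\Lambda\setminus\Gamma=\{e\}$.
Similarly $uf=fu=f$ and $u^2=u$, so $S\cong A_0^I$.

Otherwise, by duality, $\Lambda=\{e,u\}$ and $\Gamma=\{f\}$, so that $f\Lambda=\{0\}$.
Consider words over the generating set $\Lambda\cup\{f\}$.
The map $\Lambda\to\{e\}$, $f\mapsto f$ into $A_0$ reads whether a word lies in $\Lambda^+$, $f^+$, $\Lambda^+f^+$, or none of these.
In the last case its value is~$0$.
In the other cases its value is determined by the product in $\Lambda^I$ of its letters from~$\Lambda$.
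Hence $S\in\pv{A_0}\vee\pv{\Lambda^I}$.
As $|\Lambda|=2$, the monoid $\Lambda^I$ is a band or is commutative, and $S$ is neither.
Therefore $\pv S=\pv{A_0}$.
\end{proof}

\begin{lemma}\label{L: commutative}
If $T=U\cup\{0\}$ is a subsemigroup, then $S$ is commutative.
\end{lemma}

\begin{proof}
Let $\mathbf{Com}$ and $\mathbf{CR}$ be the pseudovarieties of commutative and of completely regular semigroups, and put
\[
\mathbf W=\mathbf{Com}\vee\mathbf{CR}\vee\pv{N_2^\ba}\vee\pv{(N_2^\ba)^\op}.
\]
It suffices to show that $S\in\mathbf W$.
Indeed, $S$ is not completely regular since $Q\ne\{0\}$, and a semigroup with a zero and a nonzero idempotent violates $xyz\approx yz$ and its dual.
By~\eqref{E: ids}, only the joinand $\mathbf{Com}$ can contain~$S$.

We first check that $T^\ba\in\mathbf W$.
This is clear if $T$ is completely regular.
If $|Q|=2$, then each element of $T$ acts on each side of $Q$ as the identity or as zero, so $T$ is a semilattice by Lemma~\ref{L: action}(ii).
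If $|Q|\ge3$ and $u\in U$ is not a group element, then $U=\{u,u^2\}\cong N_2$, so $T\prec N_2\times Sl_2$.
In that case $T^\ba\in\pv{N_2^\ba\times R_2^I}\subseteq\mathbf W$ by Lemma~\ref{L: bar}.
The same reasoning applies to~$T^\op$, and $\mathbf W$ is self-dual.

Now consider a word $w$ over the generating set $S\setminus\{0\}$, and call the letters in $\B=Q\setminus\{0\}$ \textit{markers}.
By Lemma~\ref{L: read}, $\mathbf W$ reads the number of occurrences of markers, counted up to three, and the first and last markers.
It also reads the values in $T^I$ of the $\B$-tail and of the longest prefix without markers.
These data determine the value of $w$ if it has at most one marker.
By~\eqref{E: small}, the value is $0$ if $w$ has three or more markers, or if it has two and $Q^2=\{0\}$.
So only the case
\[
U=\{e\},\qquad w=e^ixe^jye^l,\qquad x,y\in\B,\quad i,j,l\ge0
\]
remains.
The value of $w$ depends only on $x$, $y$, and which of $i,j,l$ vanish.
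All of this has been read, except whether $j=0$.

If $x\ne y$, then $j=0$ precisely when the $\{x\}$-tail of $w$ begins with~$y$.
This is read by Lemma~\ref{L: read}(iv), applied to a homomorphism into $L_2$ that separates $y$ from the other letters; note that $L_2^\ba\in\mathbf{CR}$.

If $x=y$ and $i=0$ or $l=0$, then the first two or the last two letters tell whether $j=0$.
These are read by Lemma~\ref{L: read}(iii).

If $x=y$ and $i,l>0$, then $j$ is irrelevant, because $exxe=exexe$.
To see this, suppose the contrary.
Then $ex\ne exe$ and $xe\ne exe$, so
\[
ex\in eS\setminus Se,\qquad xe\in Se\setminus eS,\qquad x\notin eS\cup Se.
\]
These three elements are distinct and nonzero.
One of $exxe$ and $exexe$ is a fourth nonzero element of~$Q$, as it lies in $eS\cap Se$.
This contradicts $|Q|\le4$.

Thus $\mathbf W$ reads the value of every word, and $S\in\mathbf W$.
\end{proof}

\begin{lemma}\label{L: comm monoid}
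If $S$ is commutative, then $\pv S=\pv{N_n^I}$ for some $n\in\{2,3,4\}$.
\end{lemma}

\begin{proof}
For a nonzero idempotent~$e$, the endomorphism $s\mapsto es$ is injective on the ideal~$eS$, and so is injective by Lemma~\ref{L: sdi}(i).
Hence $e$ is the identity of~$S$, and $U$ is a group, say of order~$m$.
Let $n$ be least such that $q^n=0$ for all $q\in Q$.
Then $N_n^I$ embeds in~$S$, and $2\le n\le4$.
Since $S$ is commutative and satisfies $x^{n+m}\approx x^n$, Lemma~\ref{L: read}(i) gives $S\in\pv{N_n^I}\vee\pv{\Z_m}$.
As $S$ is not a group, $S\in\pv{N_n^I}$.
\end{proof}

\begin{proposition}\label{P: zero}
If $S$ has a zero and is not nilpotent, then $\pv S$ is generated by one of $N_1^I$, $N_2^I$, $N_3^I$, $N_4^I$, $A_0$, $A_0^I$, $A_2$, and $B_2$.
\end{proposition}

\begin{proof}
By the opening paragraph of this subsection and Lemma~\ref{L: Q}, either $S$ is $A_2$, $B_2$, or~$N_1^I$, or else $Q$ is a nonzero ideal.
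In the latter case, Lemmas~\ref{L: monogenic}--\ref{L: commutative} show that $\pv S$ is $\pv{A_0}$ or $\pv{A_0^I}$, or that $S$ is commutative.
Lemma~\ref{L: comm monoid} finishes the proof.
\end{proof}

\section{The classification}\label{sec: proof}

\begin{theorem}[Lee, Rhodes, and Steinberg {\cite[Theorem~7.1]{LRS19}}]\label{T: main}
Semigroups of order up to five generate precisely $30$ join irreducible pseudovarieties.
They are the pseudovarieties generated by the individual semigroups
\begin{gather*}
\Z_2,\ \Z_3,\ \Z_4,\ \Z_5,\quad N_2,\ N_3,\ N_4,\ N_5,\quad N_1^I,\ N_2^I,\ N_3^I,\ N_4^I,\quad A_0,\ A_0^I,\ A_2,\ B_2,\\
R_2,\ R_2^I,\ \Z_2^\ba,\ N_2^\ba,\ (N_2^\ba)^I,\ L_2^\ba,\ \ell_3^\ba
\end{gather*}
and by the opposites of the last seven.
\end{theorem}

\begin{proof}
These semigroups have order at most five, and they generate 30 distinct \ji\ pseudovarieties by Proposition~\ref{P: thirty}.

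Conversely, let $S$ be a \ji\ semigroup with $|S|\le5$.
We may assume that $S$ is a minimal order generator.
If $S$ has a zero, then Proposition~\ref{P: nilpotent} or Proposition~\ref{P: zero} applies.
So suppose that the minimal ideal~$K$ of~$S$ has at least two elements.

Since $|K|<8$, the completely simple semigroup~$K$ has trivial subgroups, only one $\gR$-class, or only one $\gL$-class.
In each case, the Rees theorem shows that $K$ is the direct product of a group~$G$ and a rectangular band.
Let $\pi\colon K\to G$ be the projection, and let $e\in K$ be idempotent.
For $s\in S$ we have $(es)\pi=(ese)\pi=(se)\pi$, so $s\mapsto(ese)\pi$ is a homomorphism $S\to G$ extending~$\pi$.
The three surjective homomorphisms
\[
S\to G,\qquad S\to\mathsf{RLM}(S),\qquad S\to\mathsf{RLM}(S^\op)^\op
\]
record, respectively, the group coordinate, the $\gL$-class, and the $\gR$-class of each element of~$K$.
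Together with $S\to S/K$, they therefore separate the elements of~$S$.
By Lemma~\ref{L: sdi}, one of the three is an isomorphism.

If it is the first, then $S$ is a group of order at most five.
It is not $\Z_2\times\Z_2$, by minimality, so it is $\Z_2$, $\Z_3$, $\Z_4$, or~$\Z_5$.
Otherwise $S$ or $S^\op$ is isomorphic to an augmented semigroup, and Proposition~\ref{P: augmented} applies.
\end{proof}

\end{document}
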